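\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\Bn}{(\mathrm B_n)}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\title{Strict closures and the Arf condition for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

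\begin{document}

\begin{abstract}
We introduce $n$-Arf rings by imposing Arf's condition on $n\times n$ matrices. For $n=1$ they are the weakly Arf rings. A commutative ring is strictly closed if and only if it is $n$-Arf for all $n$. For Noetherian rings we give optimal bounds for the $n$ that is needed, in terms of the number of generators of the normalization and the number of branches. This extends the criterion of Celikbas et al.\ to rings without Serre's condition $(S_2)$. We also prove that the weakly Arf closure equals the strict closure for every domain that contains an infinite field and has Pr\"ufer normalization. For surfaces in three-space this equality fails over every field, and no fixed $n$ repairs it.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Arf rings are named after C.~Arf, who used them to describe the multiplicity sequence of a curve branch \cite{Arf}. Their present form is due to J.~Lipman \cite{L}. Let $A$ be a commutative ring and let $\overline A$ be its integral closure in the total ring of fractions $\rmQ(A)$. Following \cite{C}, the ring $A$ is called \emph{weakly Arf} if $yz/x\in A$ for all $x,y,z\in A$ such that $x$ is a non-zerodivisor and $y/x,z/x\in\overline A$. There is a smallest weakly Arf ring $A^a$ between $A$ and $\overline A$. A one-dimensional Cohen--Macaulay local ring is \emph{Arf} if it is weakly Arf and each integrally closed ideal containing a non-zerodivisor has a principal reduction.

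O.~Zariski conjectured that, in dimension one, the Arf closure is the \emph{strict closure}
$$
A^*=\{b\in\overline A\mid b\otimes1=1\otimes b\ \text{ in }\overline A\otimes_A\overline A\}.
$$
One says that $A$ is \emph{strictly closed} if $A=A^*$. Lipman proved the conjecture for rings containing a field. E.~Celikbas, O.~Celikbas, C.~Ciuperc\u a, N.~Endo, S.~Goto, R.~Isobe, and N.~Matsuoka removed that hypothesis and extended the result to higher dimension.

\begin{thm}[{\cite[Proposition 4.5, Theorem 4.6]{L}, \cite[Theorems 4.4, 4.5]{C}}]\label{known}\
\begin{enumerate}[$(1)$]
\item A one-dimensional Cohen--Macaulay local ring is strictly closed if and only if it is Arf.
\item A Noetherian ring $A$ satisfying $(S_2)$ is strictly closed if and only if $A$ is weakly Arf and $A_P$ is Arf for every prime $P$ of height one.
\end{enumerate}
\end{thm}

Condition $(S_2)$ reduces the problem to dimension one. It is also assumed in Isobe's recent characterization of strictly closed domains by their divisorial ideals \cite{I2}. However, the strict closure of a hypersurface need not satisfy $(S_2)$ \cite[Section 4]{EGI}, so these criteria do not determine $A^*$ even for surfaces. Endo, Goto, and Isobe \cite{EGI} proposed the question of when $A^a=A^*$ as a generalization of Zariski's conjecture. They verified the equality for $k[X^4,XY^3,Y^4]$ and $k[X^5,XY^4,Y^5]$, and they showed that it fails for $\mathbb F_2[X,Y,Z]/(XY(X+Y))$. That failure occurs over no other field (Remark \ref{F2}), and we know of no earlier counterexample containing an infinite field. Further work on these closures can be found in \cite{EG,EGIM,I1}.

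The aim of this paper is to find what replaces Theorem \ref{known} when $(S_2)$ is dropped. The answer is expressed by the following notion.

\begin{defn}\label{nArf}
Let $n\ge1$. A commutative ring $A$ is \emph{$n$-Arf} if $yX^{-1}z\in A$ whenever
\begin{enumerate}[$(1)$]
\item $X$ is an $n\times n$ matrix over $A$ whose determinant is a non-zerodivisor, and
\item $y$ is a row and $z$ is a column over $A$ such that $yX^{-1}$ and $X^{-1}z$ have entries in $\overline A$.
\end{enumerate}
We write $A^{(n)}$ for the smallest $n$-Arf ring between $A$ and $\overline A$. Thus $A^{(1)}=A^a$.
\end{defn}

We describe the results section by section. Section \ref{basic} contains a criterion that needs no hypothesis on the ring.

\begin{thm}[Theorem \ref{all}]
For every commutative ring $A$ one has $A^*=\bigcup_{n}A^{(n)}$. In particular, $A$ is strictly closed if and only if it is $n$-Arf for all $n$.
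\end{thm}

This is a short consequence of the classical zigzag lemma for ring epimorphisms \cite{Sil,Maz}. The main work is to determine how large $n$ has to be.

For a field $k$, let $\nu_n(k)$ be the number of closed points of degree at most $n$ on $\mathbb P^1_k$. For example, $\nu_1(\mathbb F_q)=q+1$. We say that $A$ satisfies $\Bn$ if, for every maximal ideal $\m$ with finite residue field, fewer than $\nu_n(A/\m)$ primes of $\overline A$ lie over $\m$. The condition is vacuous if $A$ contains an infinite field. In Section \ref{prufer} we prove the following form of Zariski's conjecture, in which $A$ need not be Noetherian and $\overline A$ need not be finite over $A$.

\begin{thm}[Corollary \ref{dimone}]
Let $A$ be a one-dimensional Cohen--Macaulay ring, or a domain such that $\overline A$ is a Pr\"ufer domain. If $A$ satisfies $\Bn$, then $A^{(n)}=A^*$.
\end{thm}

Our main result is proved in Section \ref{noeth}.

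\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $A$ be a Noetherian ring and let $n\ge1$. Suppose that $(\overline A/A)_P$ is generated by $n$ elements for every $P\in\Ass_A(\overline A/A)$ with $\height P\ge2$. Then the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $A$ is strictly closed.
\item $A$ is $n$-Arf, and $A_P$ is Arf for every $P\in\Ass_A(\overline A/A)$ of height one.
\end{enumerate}
If these height-one localizations satisfy $\Bn$, the second half of $(2)$ may be omitted.
\end{thm}

If $A$ satisfies $(S_2)$, then $\overline A/A$ has no associated prime of height at least two, and the case $n=1$ recovers Theorem \ref{known}\,(2). In the same section we show that a domain containing an infinite field is weakly Arf if and only if its polynomial rings are (Theorem \ref{poly}). This was proved in \cite[Corollary 4.12]{C} for Noetherian domains with $(S_2)$.

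Sections \ref{line} and \ref{veronese} show that both numerical bounds in Theorem \ref{intromain} are optimal for every $n$.

\begin{thm}[Theorems \ref{sharpone} and \ref{sharptwo}]
Let $k$ be a field and let $n\ge1$.
\begin{enumerate}[$(1)$]
\item If $k$ is finite, there is a one-dimensional Noetherian local domain with residue field $k$ and exactly $\nu_n(k)$ branches that is $n$-Arf but not strictly closed.
\item There is a two-dimensional complete local domain $A\supseteq k$, with $\overline A/A$ of finite length and generated by $n+1$ elements, that is $n$-Arf but not strictly closed.
\end{enumerate}
\end{thm}

Finally, the higher-dimensional form of Zariski's conjecture fails for irreducible surfaces in three-space, and it continues to fail if matrices of any fixed size are allowed.

\begin{thm}[Theorem \ref{hyper}]
Let $k$ be any field, let $n\ge1$, and put $H=k[[x,y,z]]/(z^{2n+5}-x^{2n+3}y^2)$. Then $z^{n+4}/x^{n+1}$ lies in $H^*$ but not in $H^{(n)}$. In particular, $H^a\ne H^*$.
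\end{thm}

All rings are commutative. We write $W(A)$ for the set of non-zerodivisors of $A$. A vector or matrix is \emph{over} a set if its entries lie in that set. For a ring extension $A\subseteq B$ we put $A_B^*=\{b\in B\mid b\otimes1=1\otimes b\text{ in }B\otimes_AB\}$. This construction commutes with localization, since $A_B^*$ is the kernel of an $A$-linear map.

\section{Basic properties of $n$-Arf rings}\label{basic}

It is convenient to work with a relative version of Definition \ref{nArf} in which singular matrices are allowed.

\begin{defn}
Let $A\subseteq B$ be a ring extension. A \emph{zigzag of size $\ell$} is a triple $(u,X,v)$, where $X$ is an $\ell\times\ell$ matrix over $A$, $u$ is a row over $B$, and $v$ is a column over $B$, such that $uX$ and $Xv$ are over $A$. Its \emph{value} is $uXv$. We say that $A$ is \emph{$n$-closed in $B$} if every zigzag of size at most $n$ has its value in $A$.
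\end{defn}

The next lemma is due to L.~Silver \cite{Sil} and P.~Mazet \cite{Maz}; its semigroup analogue is J.~R.~Isbell's zigzag theorem \cite{Isb}. We recall the proof.

\begin{lem}\label{zigzag}
The ring $A_B^*$ is the set of values of zigzags.
\end{lem}

\begin{proof}
For a zigzag we have $uXv\otimes1=\sum_iu_i\otimes(Xv)_i=\sum_j(uX)_j\otimes v_j=1\otimes uXv$.

Conversely, let $b\in A_B^*$. Then $\overline b\otimes1=0$ in $(B/A)\otimes_AB$. Choose generators $\{v_j\}$ of the $A$-module $B$ with $v_0=1$. By right exactness of the tensor product, there are finitely many $u_i\in B$ and relations $\sum_ja_{ij}v_j=0$ over $A$ such that
$$
\sum_iu_ia_{i0}\equiv b,\qquad \sum_iu_ia_{ij}\equiv0\quad(j\ne0)\qquad \text{modulo }A.
$$
Discard the indices $j$ that do not occur, and put $X=(-a_{ij})_{j\ne0}$ and $v=(v_j)_{j\neq0}$. Then $uX$ and $Xv=(a_{i0})_i$ are over $A$, and $b-uXv\in A$. Pad with zeros to make $X$ square, and take the direct sum with the zigzag $(1,b-uXv,1)$.
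\end{proof}

A ring between $A$ and $\overline A$ has the same total ring of fractions and the same integral closure as $A$. Hence an intersection of $n$-Arf rings between $A$ and $\overline A$ is $n$-Arf, and $A^{(n)}$ exists. Adding a diagonal entry $1$ to $X$ shows that an $(n+1)$-Arf ring is $n$-Arf.

In Definition \ref{nArf}, the triple $(yX^{-1},X,X^{-1}z)$ is a zigzag with value $yX^{-1}z$. So a ring that is $n$-closed in its integral closure is $n$-Arf, and a strictly closed ring is $n$-Arf for all $n$. The ring $A^*$ is strictly closed, because $\overline A\otimes_A\overline A=\overline A\otimes_{A^*}\overline A$. We obtain
$$
A\subseteq A^a=A^{(1)}\subseteq A^{(2)}\subseteq\cdots\subseteq A^*.
$$

\begin{thm}\label{all}
Let $A$ be a ring. Every element of $A^*$ has the form $yX^{-1}z$ with $X,y,z$ as in Definition \ref{nArf} for some $n$. Hence $A^*=\bigcup_nA^{(n)}$, and $A$ is strictly closed if and only if it is $n$-Arf for all $n$.
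\end{thm}

\begin{proof}
Write $b\in A^*$ as the value of a zigzag $(u,X,v)$ of size $\ell$ for $A\subseteq\overline A$. Choose $c\in W(A)$ such that $cu$ and $cv$ are over $A$. Then
$$
\left((u,0),\ \begin{pmatrix}X&cI_\ell\\ cI_\ell&0\end{pmatrix},\ \begin{pmatrix}v\\0\end{pmatrix}\right)
$$
is a zigzag with value $b$, and its matrix has determinant $\pm c^{2\ell}\in W(A)$.
\end{proof}

This argument doubles the size. The doubling can be avoided when $\rmQ(A)$ is semi-local, as it is for Noetherian rings and for domains.

\begin{lem}\label{equiv}
If $\rmQ(A)$ is semi-local, then $A$ is $n$-Arf if and only if it is $n$-closed in $\overline A$.
\end{lem}

\begin{proof}
The zerodivisors of $A$ form a finite union of pairwise incomparable primes $\p_i$. Given $\alpha\in A$ and $\gamma\in W(A)$, prime avoidance provides $\varepsilon\in A$ lying in exactly those $\p_i$ that do not contain $\alpha$. Then $\alpha+\gamma\varepsilon\in W(A)$.

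Suppose that $A$ is $n$-Arf. Let $(u,X,v)$ be a zigzag, padded with zeros to size $n$. Choose $c\in W(A)$ with $cu_i,cv_i,cu_iv_i\in A$ for all $i$. For every diagonal matrix $E$ over $A$, the triple $(u,X+cE,v)$ is a zigzag whose value is congruent to $uXv$ modulo $A$. The $i$-th leading principal minor of $X+cE$ has the form $\Delta_i=\alpha+c\Delta_{i-1}E_{ii}$, where $\Delta_0=1$ and $\alpha$ involves only the earlier entries of $E$. So we can choose $E_{11},\dots,E_{nn}$ in turn such that each $\Delta_i$ lies in $W(A)$. The $n$-Arf property now gives $u(X+cE)v\in A$, whence $uXv\in A$. The converse was noted above.
\end{proof}

\begin{lem}\label{tools}
Let $A\subseteq B$ be a ring extension.
\begin{enumerate}[$(1)$]
\item If $A$ is $n$-closed in $B$, then $S^{-1}A$ is $n$-closed in $S^{-1}B$ for every multiplicatively closed subset $S$ of $A$.
\item Let $(u,X,v)$ be a zigzag of size $\ell\ge2$ such that some entry of $X$ is a unit of $A$. Then there is a zigzag $(u',X',v')$ of size $\ell-1$ such that $uXv-u'X'v'\in A$ and $\det X'$ is a unit multiple of $\det X$.
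\end{enumerate}
\end{lem}

\begin{proof}
(1) After clearing denominators, a zigzag for $S^{-1}A\subseteq S^{-1}B$ comes from $u,v$ over $B$ and $X$ over $A$. For a suitable $s\in S$, the triple $(su,X,sv)$ is a zigzag for $A\subseteq B$.

(2) After permuting rows and columns, we can write $X=\left(\begin{smallmatrix}a&b\\c&Y\end{smallmatrix}\right)$ with $a$ a unit. Split $u=(u_1,u')$, $v=(v_1,v')$, $uX=(y_1,y')$, and $Xv=(z_1,z')$ accordingly, and put $X'=Y-ca^{-1}b$. Then $\det X=a\det X'$, and
\[
u'X'=y'-y_1a^{-1}b,\qquad X'v'=z'-ca^{-1}z_1,\qquad uXv=y_1a^{-1}z_1+u'X'v'.\qedhere
\]
\end{proof}

The last lemma of this section describes $A_B^*$ in terms of generators of $B$. Upper bounds for $A_B^*$ in terms of a presentation of $B$ were given in \cite[Section 2]{EG} and \cite[Theorem 2.6]{EGI}.

\begin{lem}\label{gen}
Suppose that $B=A+Ae_1+\dots+Ae_r$, and put $e=(e_1,\dots,e_r)$. For every zigzag $(u,X,v)$ of size $\ell$ there is a zigzag $(e,N,e\tr)$ such that $uXv-eNe\tr\in A$ and all $(\ell+1)$-minors of $N$ vanish. In particular, if $A$ is $r$-closed in $B$, then $A_B^*=A$.
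\end{lem}

\begin{proof}
Write $u=a+eU$ and $v=a'+Ve\tr$ with $a,a',U,V$ over $A$, and put $N=UXV$. Then $eN=(uX-aX)V$ and $Ne\tr=U(Xv-Xa')$ are over $A$, and
$$
eNe\tr=uXv-a(Xv)-(uX)a'+aXa'.
$$
The minors vanish because $N$ factors through $A^\ell$. The last assertion follows from Lemma \ref{zigzag}.
\end{proof}

\section{Rings with Pr\"ufer normalization}\label{prufer}

We say that an integral extension $A\subseteq B$ satisfies $\Bn$ if, for every $\m\in\Max A$ with $A/\m$ finite, fewer than $\nu_n(A/\m)$ primes of $B$ lie over $\m$. This condition is preserved by localization at a maximal ideal of $A$. It also passes to $A'\subseteq B$ for every intermediate ring $A'$, since $\nu_n(k)\le\nu_n(k')$ for a field extension $k\subseteq k'$.

For one-dimensional Noetherian rings, the case $n=1$ of the next lemma is the known existence of principal reductions when there are at most $|k|$ branches; see \cite{FO}.

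\begin{lem}\label{principal}
Let $A\subseteq B$ be an integral extension satisfying $\Bn$, where $A$ is local and $n$-closed in $B$. Let $a,b\in A$ be such that $a\in W(B)$ and $(a,b)B$ is invertible. Then $(a,b)B=xB$ for some $x\in A$.
\end{lem}

\begin{proof}
Let $k$ be the residue field of $A$. Choose $a',b'\in B[1/a]$ with $aa'+bb'=1$ and $aa',ab',ba',bb'\in B$. Let $C$ be the $A$-algebra generated by these four products. It is finite over $A$, hence semi-local, and $(a,b)C$ is invertible. Therefore $(a,b)C=gC$ for some $g\in W(C)$. Write $a=g\alpha$ and $b=g\beta$, so that $(\alpha,\beta)C=C$.

At each maximal ideal of $C$, the residues of $\alpha$ and $\beta$ define a closed point $(\overline\alpha:\overline\beta)$ of $\mathbb P^1_k$. Whether $k$ is finite or infinite, we have $|\Max C|<\nu_n(k)$. So some closed point of degree $j\le n$ is not among these points. Using a companion matrix, write the irreducible binary form that defines it as $\det(S\overline U+T\overline V)$, where $\overline U,\overline V$ are $j\times j$ matrices over $k$. Lift them to matrices $U,V$ over $A$. Then $\alpha U+\beta V$ is invertible over $C$. Hence $X=aU+bV$ has an inverse $(h_{pq})$ over $g^{-1}C$.

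Put $J=gC\cap A$ and $A_1=\{\xi\in C\mid \xi J\subseteq J\}$. For $y,z\in J$, let $u$ be $y$ times the $p$-th row of $X^{-1}$, and let $v$ be $z$ times the $q$-th column of $X^{-1}$. Then $(u,X,v)$ is a zigzag of size $j$ with value $yzh_{pq}$. Thus $yzh_{pq}\in A\cap gC=J$, which shows that $h_{pq}J\subseteq A_1$.

Since $X$ is over $J$ and $\sum_qX_{1q}h_{q1}=1$, the ideal $J$ of $A_1$ is invertible. The ring $A_1$ is semi-local, because $C$ is integral over it. Hence $J=xA_1$ for some $x\in J$, and $xC=JC=(a,b)C$.
\end{proof}

Lipman's proof of \cite[Theorem 4.6]{L} proceeds by blowing up. We combine this idea with Gaussian elimination. The induction then runs over the size of a matrix, so no chain condition is needed.

\begin{prop}\label{elim}
Let $A\subseteq B$ be an integral extension satisfying $\Bn$, where $A$ is $n$-closed in $B$. Let $(u,X,v)$ be a zigzag and put $\delta=\det X$. Suppose that $\delta\in W(B)$ and that every finitely generated ideal of $B$ containing $\delta$ is invertible. Then $uXv\in A$.
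\end{prop}

\begin{proof}
We argue by induction on the size $\ell$ of $X$, for all extensions simultaneously. We may assume that $\ell>n$. The hypotheses are preserved by localization at a maximal ideal of $A$, so we may also assume that $A$ is local.

Let $I$ be the ideal generated by the entries of $X$; it contains $\delta$. Start with $\delta$ and adjoin the entries one at a time. Repeated use of Lemma \ref{principal} gives $x\in A$ with $IB=xB$. Here $x\in W(B)$, since $x$ divides $\delta$ in $B$. Put
$$
A'=\{\xi\in B\mid x\xi\in A\}.
$$
If $\xi,\eta\in A'$, then $(\xi,x,\eta)$ is a zigzag for $A\subseteq B$, so $\xi\eta\in A'$. Thus $A'$ is a ring containing $A$. If $(u',Y,v')$ is a zigzag for $A'\subseteq B$, then $(u',xY,v')$ is a zigzag for $A\subseteq B$. Hence $A'$ is $n$-closed in $B$.

Write $X=xX'$ with $X'$ over $B$. Then $(u,X',v)$ is a zigzag for $A'\subseteq B$. The entries of $X'$ generate the unit ideal of $B$, and hence that of $A'$. So, for each $\m'\in\Max A'$, some entry of $X'$ is a unit of $A'_{\m'}$. Lemma \ref{tools}\,(2) yields a zigzag of size $\ell-1$ for $A'_{\m'}\subseteq B_{\m'}$, whose value is congruent to $uX'v$ modulo $A'_{\m'}$. Its determinant divides $\delta$, so the induction hypothesis applies and gives $uX'v\in A'_{\m'}$. Therefore $uX'v\in A'$, which means that $uXv\in A$.
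\end{proof}

\begin{thm}\label{pruferthm}
Let $A$ be a ring such that $\rmQ(A)$ is semi-local and every finitely generated ideal of $\overline A$ containing a non-zerodivisor is invertible. If $A$ satisfies $\Bn$, then $A^{(n)}=A^*$.
\end{thm}

\begin{proof}
The extension $A^{(n)}\subseteq\overline A$ satisfies $\Bn$, and $A^{(n)}$ is $n$-closed in $\overline A$ by Lemma \ref{equiv}. By Theorem \ref{all}, each element of $A^*$ is the value of a zigzag for this extension whose determinant is a non-zerodivisor. Proposition \ref{elim} shows that it lies in $A^{(n)}$.
\end{proof}

\begin{cor}\label{dimone}
Let $A$ be a one-dimensional Cohen--Macaulay ring, or a domain such that $\overline A$ is a Pr\"ufer domain. If $A$ satisfies $\Bn$, then $A^{(n)}=A^*$. In particular, $A^a=A^*$ if $A$ contains an infinite field, or if $\overline A$ is local.
\end{cor}

\begin{proof}
The Pr\"ufer case is immediate. In the other case $\rmQ(A)$ is Artinian. Its nilradical $\mathfrak n$ satisfies $\mathfrak n=c\mathfrak n\subseteq c\overline A$ for every $c\in W(\overline A)$. By the Krull--Akizuki theorem, $\overline A/\mathfrak n$ is a finite product of Dedekind domains and fields. Hence every ideal of $\overline A$ containing a non-zerodivisor contains $\mathfrak n$ and is invertible modulo $\mathfrak n$, and so it is invertible. Now apply Theorem \ref{pruferthm}.
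\end{proof}

\section{Noetherian rings and polynomial extensions}\label{noeth}

We can now prove the main result.

\begin{thm}\label{main}
Let $A$ be a Noetherian ring and let $n\ge1$. Suppose that $(\overline A/A)_P$ is generated by $n$ elements for every $P\in\Ass_A(\overline A/A)$ with $\height P\ge2$. Consider the following conditions.
\begin{enumerate}[$(1)$]
\item $A$ is strictly closed.
\item $A$ is $n$-Arf, and $A_P$ is Arf for every $P\in\Ass_A(\overline A/A)$ of height one.
\item $A$ is $n$-Arf.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. All three are equivalent if $A_P$ satisfies $\Bn$ for every $P\in\Ass_A(\overline A/A)$ of height one, for instance if $A$ contains an infinite field.
\end{thm}

\begin{proof}
Let $P\in\Ass_A(\overline A/A)$. Then $P=cA:_Aa$ for some $a\in A$ and $c\in W(A)$. Thus $c\in P$ and $\depth A_P=1$. If $\height P=1$, then $A_P$ is Cohen--Macaulay and $\rmQ(A)_P=A_P[1/c]=\rmQ(A_P)$. In that case $(\overline A)_P=\overline{A_P}$ and $(A^*)_P=(A_P)^*$.

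$(1)\Rightarrow(2)$ This follows from Theorem \ref{all} and Theorem \ref{known}\,(1).

$(2)\Rightarrow(1)$ Suppose that $A\ne A^*$, and choose $P\in\Ass_A(A^*/A)\subseteq\Ass_A(\overline A/A)$. Then $(A^*)_P\ne A_P$, so $\height P\ne1$ by Theorem \ref{known}\,(1). Hence $\height P\ge2$, and $(\overline A/A)_P$ is generated by $n$ elements. By Lemmas \ref{equiv} and \ref{tools}\,(1), the ring $A_P$ is $n$-closed in $(\overline A)_P$. Lemma \ref{gen} gives $(A^*)_P=A_P$, a contradiction.

$(3)\Rightarrow(2)$ Let $P\in\Ass_A(\overline A/A)$ have height one, and assume that $A_P$ satisfies $\Bn$. As above, $A_P$ is $n$-closed in $\overline{A_P}$, and hence $n$-Arf. It is strictly closed by Corollary \ref{dimone}, and therefore Arf.
\end{proof}

The bound by the number of generators also applies to closures.

\begin{cor}\label{closure}
Let $A$ be a Noetherian ring.
\begin{enumerate}[$(1)$]
\item If $(\overline A/A)_\m$ is generated by $n$ elements for every $\m\in\Max A$, then $A^{(n)}=A^*$.
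\item If $A$ is a two-dimensional excellent local domain of multiplicity $e\ge2$, then $A^{(e-1)}=A^*$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $C=A^{(n)}$. By Lemmas \ref{equiv} and \ref{tools}\,(1), $C_\m$ is $n$-closed in $(\overline A)_\m$. Lemma \ref{gen} shows that $(A^*)_\m\subseteq C_\m$ for every $\m\in\Max A$.

(2) Here $\overline A$ is a maximal Cohen--Macaulay $A$-module of rank one, so it is generated by $e$ elements \cite{BHU}. Since $1$ is a minimal generator, $\overline A/A$ is generated by $e-1$ elements.
\end{proof}

For polynomial extensions one can specialize the variable instead of passing through strict closedness. This is why no depth condition is needed in the next theorem.

\begin{thm}\label{poly}
Let $A$ be a domain such that $A/\m$ is infinite for every $\m\in\Max A$, and let $n,d\ge1$. Then $A$ is $n$-Arf if and only if $A[T_1,\dots,T_d]$ is $n$-Arf.
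\end{thm}

\begin{proof}
The hypothesis passes to $A[T]$, so we may assume that $d=1$. We have $\overline{A[T]}=\overline A[T]$, and we use Lemma \ref{equiv}. The `if' part holds because $A[T]\cap\overline A=A$.

Conversely, let $A$ be $n$-Arf, and let $w\in\overline A[T]$ be the value of a zigzag of size at most $n$ for $A[T]\subseteq\overline A[T]$. Substituting $T=a$ shows that $w(a)\in A$ for all $a\in A$. Given $\m\in\Max A$, choose more than $\deg w$ elements of $A$ that are distinct modulo $\m$. Lagrange interpolation at these elements gives $w\in A_\m[T]$. Hence $w\in A[T]$.
\end{proof}

\section{Examples arising from the projective line}\label{line}

In this section we show that the bound in $\Bn$ cannot be raised.

\begin{thm}\label{sharpone}
Let $k$ be a finite field and let $n\ge1$. There is a one-dimensional Noetherian local domain $A$ with residue field $k$ and $|\Max\overline A|=\nu_n(k)$ that is $n$-Arf but not strictly closed.
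\end{thm}

\begin{proof}
Let $K=k(t)$, and let $\calO_p\subseteq K$ be the local ring of a closed point $p$ of $\mathbb P^1_k$. Let $\Sigma$ be the set of closed points of degree at most $n$. Then $B=\bigcap_{p\in\Sigma}\calO_p$ is a principal ideal domain with $\nu_n(k)$ maximal ideals. Let $\fr$ be its Jacobson radical. Choose $\beta\in K$ such that $V=k\beta+k\beta t$ satisfies $VB=B$.

The span $V^j$ of the $j$-fold products of elements of $V$ is a copy of the space of binary forms of degree $j$. For $0\ne f\in V^j$, the length of $V^j\calO_p/f\calO_p$ is the order of vanishing of that form at $p$. This gives the following facts.
\begin{enumerate}[(a)]
\item $V^j\cap\fr^{j+1}=(0)$.
\item If $0\ne f\in V^j$ and $j\le n$, then $fB\supseteq\fr^n$, and $f\calO_p=V^j\calO_p$ for all $p\notin\Sigma$.
\item $\bigcap_pV\calO_p=V$, where $p$ runs over all closed points.
\end{enumerate}
Let $g$ generate $\fr^{n+2}$, and put
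$$
A=k+\m,\qquad \m=gV+g^2B.
$$
This is a subring of finite codimension in $B$. By the Eakin--Nagata theorem it is Noetherian. It is local with maximal ideal $\m=A\cap gB$, and $\overline A=B$. Every element of $V$ vanishes at a rational point, so no element of $\m$ generates $\m B=gB$. Thus $\m$ has no principal reduction, and $A$ is not strictly closed by Theorem \ref{known}\,(1).

We show that $A$ is $n$-closed in $B$. Let $(u,X,v)$ be a zigzag of size $\ell\le n$. If $\ell=1$ and $X$ is a unit, its value lies in $A$. So, by Lemma \ref{tools}\,(2) and induction, we may assume that $X$ is over $\m$. Then $uX$ and $Xv$ are over $\m$ as well. Modulo $g^2B$, write $X\equiv gL$, $uX\equiv gy$, and $Xv\equiv gz$ with $L,y,z$ over $V$. Then
$$
uL\equiv y\quad\text{and}\quad Lv\equiv z\qquad\text{modulo }gB.
$$
It suffices to prove that $uLv\in V+gB$. We may assume that $L$ has rank $\rho\ge1$. Let $\Delta\in V^\rho$ be a nonzero $\rho$-minor of $L$.

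The $(\rho+1)$-minors of $(L\mid z)$ lie in $V^{\rho+1}\cap gB$, which is zero by (a). Hence $z=Lv_0$ for some column $v_0$ over $K$. In the same way, $y$ lies in the row space of $L$ over $K$. By Cramer's rule, $y=u_0L$ with $u_0$ over $\Delta^{-1}V^\rho$. By (b), $u_0$ is over $\calO_p$ for all $p\notin\Sigma$.

Next, the row $(y-uL)/g$ is over $B$ and lies in the row space of $L$. By Cramer's rule it equals $u'L$ with $u'$ over $\Delta^{-1}B$. Since $g\in\Delta B$ by (b), the row $u_1=u+gu'$ is over $B$, and $y=u_1L$.

Now put $w=yv_0=u_0z=u_1z$. The second expression shows that $w\in V\calO_p$ for $p\notin\Sigma$, and the third shows the same for $p\in\Sigma$. Thus $w\in V$ by (c). Modulo $gB$ we have
\[
uLv\equiv yv=u_1Lv\equiv u_1z=w.\qedhere
\]
\end{proof}

\begin{rem}\label{F2}
The curve $C=k[X,Y]/(XY(X+Y))$ has three branches at the origin and is smooth elsewhere. It satisfies $(\mathrm B_1)$ if $k\ne\mathbb F_2$, and it always satisfies $(\mathrm B_2)$, since $\nu_2(\mathbb F_2)=4$. Let $R=C[Z]$, which for $k=\mathbb F_2$ is the example of \cite{EGI}. We have $R^*=C^*[Z]$ by \cite[Lemma 4.9]{C}. Moreover $C^{(n)}\subseteq R^{(n)}$, because $R^{(n)}\cap\overline C$ is $n$-Arf. By Corollary \ref{dimone}, $R^a=R^*$ for every $k\ne\mathbb F_2$, and $R^{(2)}=R^*$ for $k=\mathbb F_2$.
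\end{rem}

\section{Examples arising from Veronese subrings}\label{veronese}

Throughout this section, $D$ is a Noetherian normal domain and $m\ge3$ is an integer. Let $B_i$ be the module of forms of degree $im$ in $D[s,t]$, and put $B=\prod_{i\ge0}B_i\subseteq D[[s,t]]$. The domain $B$ is normal, because $B=D[[s,t]]\cap\rmQ(B)$. We put
$$
x=t^m,\qquad y=s^m,\qquad e_i=s^it^{m-i}\quad(1\le i\le m-1),\qquad R=D[[x,y]].
$$
Then $1,e_1,\dots,e_{m-1}$ is an $R$-basis of $B$. We write $B_{\ge j}=\prod_{i\ge j}B_i$. The subrings $A$ considered below are the products of their components $A_i=A\cap B_i$. For a matrix $N$ over $B$, we denote its component in $B_i$ by $N_{[i]}$.

We first show that the bounds in Theorem \ref{main} and Corollary \ref{closure} are optimal.

\begin{thm}\label{sharptwo}
Let $k$ be a field and let $n\ge1$. There is a two-dimensional complete Noetherian local domain $A\supseteq k$ of multiplicity $n+2$ such that
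\begin{enumerate}[$(1)$]
\item $\overline A/A$ has finite length and is generated by $n+1$ elements, and
\item $A$ is $n$-Arf but not strictly closed.
\end{enumerate}
\end{thm}

\begin{proof}
Take $D=k$, $r=n+1$, $m=r+1$, and $e=(e_1,\dots,e_r)$. Choose distinct positive even integers $\varepsilon_{ij}$ for $1\le i\le j\le r$, such that the diagonal ones exceed all the others. Put $\varepsilon_{ji}=\varepsilon_{ij}$ and $d=\max\varepsilon_{ij}$. Let $M$ be the symmetric matrix with entries
$$
M_{ij}=x^{d-\varepsilon_{ij}}y^{\varepsilon_{ij}}.
$$
Then $\det M\ne0$, because the product of the diagonal entries is the only term of highest degree in $y$. Put $(w_1,\dots,w_r)=eM$, so that $w_j\in B_{d+1}$, and let
$$
A=R+\sum_{j=1}^rRw_j+B_{\ge d+3}.
$$
This is a ring, since $w_iw_j\in B_{\ge d+3}$. It is finite over $R$, we have $\overline A=B$, and (1) holds. The maximal ideal of $A$ extends to $(x,y)B$, so the multiplicity of $A$ is the $R$-rank $n+2$ of $B$.

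\smallskip
\emph{The ring $A$ is not strictly closed.} The triple $(e,M,e\tr)$ is a zigzag with value $\theta\in B_{d+2}$. In the $R$-basis $1,e_1,\dots,e_r$, the coefficient of $e_2$ in $\theta$ is
$$
xM_{11}+y\sum_{i+j=m+2}M_{ij}.
$$
The monomial $xM_{11}$ does not cancel, because its degree in $y$ is even. On the other hand, the coefficient of $e_2$ in an element of $A_{d+2}$ is a linear combination of the monomials $xM_{2j}$ and $yM_{2j}$. None of these equals $xM_{11}$. Hence $\theta\in A^*\setminus A$.

\smallskip
\emph{The ring $A$ is $n$-closed in $B$.} By Lemma \ref{gen}, it suffices to show that $eNe\tr\in A$ for every zigzag $(e,N,e\tr)$ with $\det N=0$. For $i\le d$ we have $A_i=R_i$. So, for $i<d$, both $N_{[i]}$ and $eN_{[i]}$ are over $R$, which forces $N_{[i]}=0$. Next, $N_{[d]}$ is over $R$, while $eN_{[d]}$ and $N_{[d]}e\tr$ are over $A_{d+1}=R_{d+1}+\sum_jkw_j$. Therefore
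$$
N_{[d]}=M\Psi=\Phi M
$$
for some matrices $\Phi,\Psi$ over $k$.

Compare the $(i,j)$ entries: $\sum_h\Phi_{ih}M_{hj}=\sum_hM_{ih}\Psi_{hj}$. If $j\ne i$ and $h\ne i$, the monomial $M_{hj}$ does not occur on the right, so $\Phi_{ih}=0$. Since $r\ge2$, it follows that $\Phi$ is diagonal, and likewise so is $\Psi$. Then $\Phi_{ii}=\Psi_{jj}$ for all $i,j$, so $N_{[d]}=cM$ with $c\in k$. The component of degree $rd$ of $\det N$ is $c^r\det M$, whence $c=0$. Thus $eNe\tr\in B_{\ge d+3}\subseteq A$.
\end{proof}

The ring in Theorem \ref{sharptwo} is normal in codimension one. So $(S_2)$ cannot be deleted from Theorem \ref{known}\,(2), even over an algebraically closed field. Our last theorem shows that the same phenomenon appears when one forms the closures of a hypersurface.

\begin{thm}\label{hyper}
Let $D$ be a Noetherian normal domain, let $n\ge1$, and put $m=2n+5$. For
$$
H=D[[x,y,z]]/(z^m-x^{m-2}y^2),
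$$
the element $\theta=z^{n+4}/x^{n+1}$ lies in $H^{(n+1)}$ but not in $H^{(n)}$.
\end{thm}

\begin{proof}
Since $m$ is odd, the elements $1,e_2,\dots,e_2^{m-1}$ are linearly independent over $R$. So we may identify $z$ with $e_2$ and $H$ with $R[e_2]$. The rings $H$ and $B$ have the same rank over $R$, so $\overline H=B$. In these terms $\theta=z^2e_{m-1}=s^{m+3}t^{2m-3}\in B_3$.

\smallskip
\emph{Step 1: $\theta\in H^{(n+1)}$.} The set $E=\{4,6,\dots,m-1\}$ has $n+1$ elements. Let $u=(e_i)_{i\in E}$, and let $X$ be the symmetric matrix indexed by $E$ with
$$
X_{ij}=x\ \text{ if }i+j=m+3,\qquad X_{ij}=-z\ \text{ if }i+j=m+1,\qquad X_{ij}=0\ \text{ otherwise}.
$$
Since $xe_{i+2}=ze_i$ and $xe_4=z^2$, we have $uX=(0,\dots,0,z^2)$. Also $\det X=\pm x^{n+1}$. Hence $\theta=uXu\tr\in H^{(n+1)}$.

\smallskip
\emph{Step 2: a ring that misses $\theta$.} For $f\in B$, let $\lambda(f)\in D$ be the coefficient of the monomial $\theta$ in $f$. The exponent of $s$ in a cubic monomial in $x,y,z$ is $mb+2c$ with $b+c\le3$, and this is never $m+3$. So $\lambda$ vanishes on $H$, and
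$$
A=\{f\in H+B_{\ge3}\mid\lambda(f)=0\}
$$
is a ring with $H\subseteq A\subseteq B$ and $\theta\notin A$. It suffices to prove that $A$ is $n$-closed in $B$, for then $H^{(n)}\subseteq A$.

Put $J=\{1,\dots,m-1\}\setminus\{2\}$ and $e=(e_j)_{j\in J}$. Then $B=A+\sum_{j\in J}Ae_j$. By Lemma \ref{gen}, we need only show that $eNe\tr\in A$ for every zigzag $(e,N,e\tr)$ such that all $(n+1)$-minors of $N$ vanish.

The row $eN_{[0]}$ is over $A_1=Dx+Dy+Dz$, so $N_{[0]}=0$. Thus $eNe\tr\in B_{\ge3}$, and we must show that $\lambda(eN_{[1]}e\tr)=0$. Write
$$
N_{[1]}=xF+zG+yL
$$
with $F,G,L$ over $D$. All $(n+1)$-minors of $N_{[1]}$ vanish. Since $n+1<m$, the monomials of degree $n+1$ in $x,y,z$ are linearly independent over $D$. It follows that $F$ and $G$ have rank at most $n$.

\smallskip
\emph{Step 3: the linear relations.} The $j$-th entry of $eN_{[1]}$ lies in $A_2=H_2$. After setting $t=1$, this says that
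$$
\sum_{i\in J}\left(F_{ij}s^i+G_{ij}s^{i+2}+L_{ij}s^{i+m}\right)
$$
is a linear combination of $1,s^2,s^4,s^m,s^{m+2},s^{2m}$. Comparing coefficients gives, for $i,j\in J$,
\begin{equation}\label{col}
\begin{gathered}
F_{1j}=0,\qquad F_{i+2,j}=-G_{ij}\quad(i\le m-3),\\
G_{m-1,j}=-L_{1j},\qquad L_{ij}=0\quad(i\ge3).
\end{gathered}
\end{equation}
The same argument applied to $N_{[1]}e\tr$ gives in particular
\begin{equation}\label{row}
F_{i,j+2}=-G_{ij}\quad(j\le m-3),\qquad L_{ij}=0\quad(j\ge3).
\end{equation}
By \eqref{col}, the $j$-th entry of $eN_{[1]}$ is $F_{4j}z^2+G_{m-2,j}xy$. Hence
$$
\lambda(eN_{[1]}e\tr)=F_{4,m-1}+G_{m-2,3}.
$$

\smallskip
\emph{Step 4: both terms vanish.} Consider the submatrix $(F_{ij})_{i,j\in E}$. For $i,j\le m-3$ we have $F_{i+2,j}=-G_{ij}=F_{i,j+2}$, so its entries depend only on $i+j$. For $j\in E$ with $j\ge6$ we have
$$
F_{m-1,j}=-G_{m-1,j-2}=L_{1,j-2}=0.
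$$
So the entries with $i+j>m+3$ vanish, and the determinant is $\pm F_{4,m-1}^{\,n+1}$. As $F$ has rank at most $n$, we get $F_{4,m-1}=0$.

Now let $O=\{1,3,\dots,m-2\}$, which has $n+2$ elements, and consider $(G_{ij})_{i,j\in O}$. For $i,j\le m-4$ we have $G_{i+2,j}=-F_{i+2,j+2}=G_{i,j+2}$, so again the entries depend only on $i+j$. For $j\le m-4$ we have $G_{1j}=-F_{1,j+2}=0$. So the entries with $i+j<m-1$ vanish, and the determinant is $\pm G_{1,m-2}^{\,n+2}$. As $G$ has rank at most $n$, the entries with $i+j=m-1$ vanish too. The submatrix indexed by $O\setminus\{1\}$ then has determinant $\pm G_{m-2,3}^{\,n+1}$, so $G_{m-2,3}=0$. This completes the proof.
\end{proof}

Taking $D=k[[T_1,\dots,T_{d-2}]]$ gives hypersurface examples in every dimension $d\ge2$. The proof applies without change to polynomial rings in place of power series rings. We end with the first member of the family.

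\begin{ex}
Let $k$ be any field and $H=k[[x,y,z]]/(z^7-x^5y^2)$. The elements $z^2/x$ and $z^3/x^2$ are integral over $H$, and
$$
\begin{pmatrix}0&z^2\end{pmatrix}\begin{pmatrix}-z&x\\x&0\end{pmatrix}^{-1}=\begin{pmatrix}\dfrac{z^2}{x}&\dfrac{z^3}{x^2}\end{pmatrix},
\qquad
\begin{pmatrix}0&z^2\end{pmatrix}\begin{pmatrix}-z&x\\x&0\end{pmatrix}^{-1}\begin{pmatrix}0\\z^2\end{pmatrix}=\frac{z^5}{x^2}.
$$
Hence $z^5/x^2\in H^*$. By Theorem \ref{hyper}, this element does not lie in the weakly Arf closure $H^a$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Arf} C.~Arf, \emph{Une interpr\'etation alg\'ebrique de la suite des ordres de multiplicit\'e d'une branche alg\'ebrique}, Proc. London Math. Soc. (2) \textbf{50} (1949), 256--287.

\bibitem{BHU} J.~P.~Brennan, J.~Herzog, and B.~Ulrich, \emph{Maximally generated Cohen--Macaulay modules}, Math. Scand. \textbf{61} (1987), 181--203.

\bibitem{C} E.~Celikbas, O.~Celikbas, C.~Ciuperc\u a, N.~Endo, S.~Goto, R.~Isobe, and N.~Matsuoka, \emph{On the ubiquity of Arf rings}, arXiv:2006.01330.

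\bibitem{EG} N.~Endo and S.~Goto, \emph{Construction of strictly closed rings}, arXiv:2006.02892.

\bibitem{EGIM} N.~Endo, S.~Goto, S.-i.~Iai, and N.~Matsuoka, \emph{On the weakly Arf $(S_2)$-ifications of Noetherian rings}, arXiv:2204.12132.

\bibitem{EGI} N.~Endo, S.~Goto, and R.~Isobe, \emph{Topics on strict closure of rings}, arXiv:2104.08496.

\bibitem{FO} L.~Fouli and B.~Olberding, \emph{Generators of reductions of ideals in a local Noetherian ring with finite residue field}, arXiv:1708.04770.

\bibitem{Isb} J.~R.~Isbell, \emph{Epimorphisms and dominions}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, New York, 1966, 232--246.

\bibitem{I1} R.~Isobe, \emph{When is the strict closure of rings finitely generated?}, arXiv:2606.09016.

\bibitem{I2} R.~Isobe, \emph{Divisorial ideals and $v$-class semigroups of strictly closed domains}, arXiv:2610.32134.

\bibitem{L} J.~Lipman, \emph{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

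\bibitem{Maz} P.~Mazet, \emph{Caract\'erisation des \'epimorphismes par relations et g\'en\'erateurs}, S\'eminaire Samuel, Alg\`ebre commutative \textbf{2} (1967--68), expos\'e 2.

\bibitem{Sil} L.~Silver, \emph{Noncommutative localizations and applications}, J. Algebra \textbf{7} (1967), 44--76.

\end{thebibliography}

\end{document}
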